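\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\rm(\roman*)}

\DeclareMathOperator{\kar}{char}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\half}{\tfrac12}
\newcommand{\subalg}{\langle\!\langle a,b\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Solid lines and the linearized Jordan identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Desmet's theorem characterizing Jordan algebras among primitive axial algebras of Jordan type $\half$ by the solidity of their lines. The proof starts from the definitions. It needs no Frobenius form, no division of lines into types, and no theory of almost Jordan algebras. The same method gives short proofs of Desmet's two criteria for a single line to be solid.
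\end{abstract}

\maketitle

\section{Introduction}

Hall, Rehren and Shpectorov \cite{HRS1,HRS2} began the study of commutative algebras generated by primitive idempotents whose eigenspaces multiply as in the Peirce decomposition of a Jordan algebra. These are the primitive axial algebras of Jordan type $\half$. They include the Matsuo algebras with parameter $\half$, most of which are not Jordan algebras; see \cite{MS} for a survey.

To separate the two kinds of examples, Gorshkov, Shpectorov and Staroletov \cite{GSS} introduced \emph{solid} subalgebras. Roughly, the \emph{line} $\subalg$ generated by two axes is solid if its primitive idempotents are axes of the whole algebra. They conjectured that, in characteristic zero, an algebra with only solid lines is Jordan. Desmet \cite{Des} proved this in a stronger form, together with two criteria for solidity.

We give new proofs of these three results. In each of them, $(A,X)$ is a primitive axial algebra of Jordan type $\half$, of any dimension, over a field $\F$ with $\kar\F\neq2$. The first is the main theorem.

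\begin{theorem}[{\cite[Theorem~1.3]{Des}}]\label{thm:main}
Suppose that $\kar\F\neq3$ or that $X$ spans $A$. Then $A$ is a Jordan algebra if and only if all lines $\subalg$ with $a,b\in X$ are solid.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.2]{Des}}]\label{thm:der}
For distinct $a,b\in X$, the operator $[L_a,L_b]$ is a derivation of $A$ exactly when $\subalg$ is solid.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.1]{Des}}]\label{thm:quarter}
If $a,b\in X$ and $\subalg$ is not solid, then $\dim\subalg=3$ and the Frobenius form has value $(a,b)=\tfrac14$.
\end{theorem}

In \cite{Des}, Theorem~\ref{thm:main} comes last and depends on both other theorems. Theorem~\ref{thm:quarter} is proved there by counting axes on toric, flat and baric lines, with a separate calculation for lines having four axes. It is then used in a general position argument to pass from $X$ to a spanning set of axes. Finally the Jordan identity is checked on ten types of triples of eigenvectors, using results of Osborn \cite{Osb}. Segev \cite{Seg} has since given elementary but, by his own account, longer proofs that $[L_a,L_b]$ is a derivation under the conditions of Theorem~\ref{thm:quarter}. Rowen \cite{Row} has interpreted the arguments of \cite{Des,GSS} through axial identities, keeping their basic ideas.

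We prove Theorem~\ref{thm:main} first and directly. Write $D_{x,y}=[L_x,L_y]$, and let
\[
T(x,y,z)=D_{x,yz}+D_{y,zx}+D_{z,xy}
\]
be the linearized Jordan identity. Every axis $a$ satisfies $T(a,x,y)a=0$ and $T(a,a,x)=0$. The proof has three steps.
\begin{enumerate}
\item Differentiating the first identity along a solid line shows that $D_{a,b}$ is a derivation (Proposition~\ref{prop:solid}).
\item Applying derivations to the second identity shows that $T(a,x,y)=0$ whenever $D_{a,x}$ and $D_{a,y}$ are derivations (Lemma~\ref{lem:T}).
\item For three axes joined by solid lines, the three terms of $T(a,b,c)=0$ agree modulo derivations. Hence $3D_{a,bc}$ is a derivation (Lemma~\ref{lem:triangle}).
\end{enumerate}
The third step replaces the general position argument, and so removes the need for Theorem~\ref{thm:quarter}.

The route to the Jordan identity through the operators $D_{a,b}$ is Desmet's. So is the idea of expressing the fusion law by quadratic equations along a line and differentiating them. Lemma~\ref{lem:triangle} takes the place of \cite[Lemma~6.6]{Des}, which Desmet adapted from a conversation with Shpectorov; it assumes more about the three axes, but suffices for our purpose. Our contribution is the use of $T$ for all these steps, the proofs of Lemmas~\ref{lem:T} and~\ref{lem:triangle}, and the sign argument of Section~\ref{sec:quarter}.

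The proof of Theorem~\ref{thm:main} is complete at the end of Section~\ref{sec:main} and quotes no outside result. Sections~\ref{sec:der} and~\ref{sec:quarter} treat the other two theorems.

\section{Preliminaries}

All algebras are commutative, but not necessarily associative, over a field $\F$ with $\kar\F\ne2$. We write $L_a$ for multiplication by $a$ and $A_\lambda(a)$ for its $\lambda$-eigenspace.

\begin{definition}
A nonzero idempotent $a\in A$ is an \emph{axis} if the spaces $A_\lambda=A_\lambda(a)$ satisfy $A=A_1\oplus A_0\oplus A_{1/2}$ and the \emph{fusion law}
\[
A_1A_1\subseteq A_1,\quad A_0A_0\subseteq A_0,\quad A_1A_0=0,\quad
(A_1+A_0)A_{1/2}\subseteq A_{1/2},\quad A_{1/2}A_{1/2}\subseteq A_1+A_0.
\]
A nonzero idempotent $a$ is \emph{primitive} if $A_1(a)=\F a$. If $A$ is generated by a set $X$ of primitive axes, then $(A,X)$ is a \emph{primitive axial algebra of Jordan type $\half$}.
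\end{definition}

Given an axis $a$, write $x_\lambda$ for the component of $x$ in $A_\lambda(a)$. Call the elements of $A_1+A_0$ \emph{even} and those of $A_{1/2}$ \emph{odd}. This is a grading of $A$, so the \emph{Miyamoto involution} $\tau_a\colon x\mapsto x-2x_{1/2}$ is an automorphism. If $a$ is primitive and $x_1=\alpha a$, then
\begin{equation}\label{eq:tau}
ax=\alpha a+\half x_{1/2},\qquad \tau_ax=x+4\alpha a-4ax.
\end{equation}

\begin{definition}[{\cite{Des,GSS}}]
Let $\E$ be an algebraic closure of $\F$. The subalgebra $B=\subalg$ generated by two primitive axes is \emph{solid} if each primitive idempotent of $B\otimes\E$ is an axis of $A\otimes\E$.
\end{definition}

Extending scalars to $\E$ preserves primitive axes, and does not affect whether a linear map is a derivation.

The algebra $A$ is \emph{Jordan} if $D_{x,x^2}=0$ for all $x$. The map $T$ from the introduction is symmetric and trilinear. Put
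\[
\Delta_{p,q}(x,y)=D_{p,q}(xy)-(D_{p,q}x)y-x(D_{p,q}y),
\]
so that $D_{p,q}$ is a derivation if and only if $\Delta_{p,q}=0$. In
\[
T(p,x,y)q=p(q(xy))+x(q(py))+y(q(px))-\bigl[(pq)(xy)+(px)(qy)+(py)(qx)\bigr]
\]
the bracket is symmetric in $p$ and $q$. Hence
\begin{equation}\label{eq:defect}
\Delta_{p,q}(x,y)=T(p,x,y)q-T(q,x,y)p.
\end{equation}

For any idempotent $a$ and any $x\in A$, the definitions give
\begin{equation}\label{eq:idem}
D_{a,x}a=(L_a^2-L_a)x,\qquad T(a,a,x)=D_{a,\,2ax-x}.
\end{equation}
If moreover $x\in A_\lambda(a)$ and $y\in A_\mu(a)$, they give
\begin{equation}\label{eq:eigen}
D_{x,y}a=(\mu-\lambda)xy,\qquad T(a,x,y)=D_{a,xy}+(\mu-\lambda)D_{x,y}.
\end{equation}

The first assertion of the next lemma is the Seress lemma \cite[Proposition~3.9]{HRS1}.

\begin{lemma}\label{lem:axis}
Let $a$ be an axis and $x,y\in A$.
\begin{enumerate}
\item $D_{a,x}=D_{a,x_{1/2}}$ and $D_{a,x}a=-\tfrac14x_{1/2}$.
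\item $D_{x,y}a$ is odd.
\item $T(a,x,y)=0$ if $x=a$, or if $x$ and $y$ lie in the same eigenspace of $L_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by an even element preserves each eigenspace of $L_a$, so it commutes with $L_a$. Together with \eqref{eq:idem}, this gives (i). For (ii), take eigenvectors $x,y$; then $(\mu-\lambda)xy$ is odd or zero by the fusion law. In the two cases of (iii), $T(a,x,y)$ equals $D_{a,2ay-y}$ or $D_{a,xy}$ respectively. The second subscript is even in each case, so (i) applies.
\end{proof}

\begin{lemma}\label{lem:criterion}
A nonzero idempotent $a$ is an axis if and only if $T(a,a,x)=0$ and $T(a,x,y)a=0$ for all $x,y\in A$.
\end{lemma}

\begin{proof}
For $x\in A_\lambda(a)$ and $y\in A_\mu(a)$, equations \eqref{eq:idem} and \eqref{eq:eigen} give
\begin{equation}\label{eq:Taa}
T(a,x,y)a=\bigl(L_a^2-L_a+(\mu-\lambda)^2\bigr)(xy).
\end{equation}
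If $a$ is an axis, this vanishes: $xy$ is even when $\lambda=\mu$, odd when $\mu-\lambda=\pm\half$ with one of $\lambda,\mu$ equal to $\half$, and zero when $\{\lambda,\mu\}=\{0,1\}$. The other identity is in Lemma~\ref{lem:axis}(iii).

Conversely, assume both identities. Then $(L_a^2-L_a)(2L_a-1)x=T(a,a,x)a=0$, so $A=A_1\oplus A_0\oplus A_{1/2}$. For $x$ in $A_1$ or $A_0$ we have $D_{a,x}=\pm T(a,a,x)=0$, so $L_x$ preserves each eigenspace. This gives the first four fusion rules. The fifth is \eqref{eq:Taa} with $\lambda=\mu=\half$.
\end{proof}

\section{$2$-generated subalgebras}\label{sec:lines}

Let $a\ne b$ be primitive axes and $B=\subalg$. Write
\[
b=\alpha a+v+z,\qquad v\in A_{1/2}(a),\quad z\in A_0(a),\qquad \beta=1-\alpha.
\]
The following multiplication table is known \cite{HRS2}; it appears in this form in \cite[Section~4]{Seg}. We include the short proof.

\begin{lemma}\label{lem:table}
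The line $B$ is spanned by $a,v,z$, and
\[
vz=\half\beta v,\qquad v^2=\alpha\beta a+\alpha z,\qquad z^2=\beta z.
\]
\end{lemma}

\begin{proof}
The odd and even parts of $b^2=b$ are $2vz=\beta v$ and $v^2+z^2=\alpha\beta a+z$. It therefore suffices to find $v^2$. Since $b$ is a primitive axis, $2b(ba)-ba\in A_1(b)=\F b$. Substituting $ba=\alpha a+\half v$, we get
\[
(2\alpha^2-\alpha)a+v^2+\alpha v=\gamma(\alpha a+v+z)\qquad\text{for some }\gamma\in\F.
\]
If $v\ne0$, the odd part gives $\gamma=\alpha$, and the even part gives the formula for $v^2$. If $v=0$, then $\alpha^2=\alpha$ and $ba=\alpha a$. As $a\notin A_1(b)$, we have $\alpha=0$, and the formula holds again. The span of $a,v,z$ is thus a subalgebra, and it lies in $B$ by \eqref{eq:tau}.
\end{proof}

\begin{lemma}\label{lem:curve}
For all but finitely many $t\in\F$, the element $c_t=a+tv+\alpha t^2z$ is a nonzero multiple of a primitive idempotent of $B$.
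\end{lemma}

\begin{proof}
Put $n_t=1+\alpha\beta t^2$. Lemma~\ref{lem:table} gives $c_t^2=n_tc_t$. The operator $L_{c_t}-n_t$ on $B$ depends polynomially on $t$ and has rank $\dim B-1$ at $t=0$. So for all but finitely many $t$, its kernel is $\F c_t$ and $n_t\neq0$. For these $t$, the idempotent $c_t/n_t$ is primitive in $B$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We begin by showing that a change of sign in \eqref{eq:defect} has the effect of a Miyamoto involution.

\begin{lemma}\label{lem:parity}
Let $a$ be a primitive axis and $v\in A_{1/2}(a)$. For all $x,y\in A$,
\[
\tau_a\Delta_{a,v}(x,y)=T(a,x,y)v+T(v,x,y)a.
\]
\end{lemma}

\begin{proof}
We may take $x,y$ to be eigenvectors of $L_a$. By Lemma~\ref{lem:axis}(iii) and primitivity, $T(a,x,y)=0$ unless one of $x,y$ is even and the other odd. So $T(a,x,y)v$ is always even. By Lemma~\ref{lem:axis}(ii), $T(v,x,y)a$ is odd. Now apply $\tau_a$ to \eqref{eq:defect}.
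\end{proof}

\begin{proposition}\label{prop:solid}
If $a\neq b$ are primitive axes and $\subalg$ is solid, then $D_{a,b}$ is a derivation.
\end{proposition}

\begin{proof}
We may assume that $\F$ is algebraically closed. Fix $x,y\in A$. By Lemmas~\ref{lem:curve} and~\ref{lem:criterion}, the polynomial $T(c_t,x,y)c_t$ in $t$ has infinitely many roots, so it is zero. Its coefficient of $t$ is $T(a,x,y)v+T(v,x,y)a$. Hence $\Delta_{a,v}=0$ by Lemma~\ref{lem:parity}, and $D_{a,b}=D_{a,v}$ is a derivation.
\end{proof}

Any derivation $D$ satisfies $[D,L_x]=L_{Dx}$, and therefore
\begin{equation}\label{eq:leibniz}
\begin{aligned}
{}[D,D_{x,y}]&=D_{Dx,y}+D_{x,Dy},\\
[D,T(x,y,u)]&=T(Dx,y,u)+T(x,Dy,u)+T(x,y,Du).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:T}
Let $a$ be a primitive axis and $x,y\in A$. If $D_{a,x}$ and $D_{a,y}$ are derivations, then $T(a,x,y)=0$.
\end{lemma}

\begin{proof}
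Applying a derivation $D$ to the identity $T(a,a,u)=0$ gives $T(a,Da,u)=0$ for all $u\in A$. Take $D=D_{a,x}$ and $D=D_{a,y}$. By Lemma~\ref{lem:axis}(i), we find that $T(a,p,u)=0$ for $p=x_{1/2}$ and $p=y_{1/2}$, as well as for $p=a$. So $T(a,x,y)=T(a,x_0,y_0)$, which is zero by Lemma~\ref{lem:axis}(iii).
\end{proof}

\begin{lemma}\label{lem:triangle}
Let $a,b,c$ be primitive axes such that $D_{a,b}$, $D_{b,c}$ and $D_{c,a}$ are derivations. Then $3D_{a,bc}$ is a derivation.
\end{lemma}

\begin{proof}
Write $\equiv$ for congruence modulo derivations. Let $v$ and $w$ be the odd parts of $b$ and $c$ with respect to $a$. Both $D=D_{a,v}$ and $D_{a,w}$ are derivations. Since $Da=-\tfrac14v$ and $Dw$ is even, \eqref{eq:leibniz} gives
\[
0\equiv[D,D_{a,w}]=D_{Da,w}+D_{a,Dw}=-\tfrac14D_{v,w}.
\]
Also $D_{b-2v,\,c-2w}=\tau_aD_{b,c}\tau_a\equiv0$. By \eqref{eq:tau} and bilinearity,
\[
4(D_{b,ca}-D_{c,ab})\equiv 2D_{b,w}+2D_{v,c}=D_{b,c}-D_{b-2v,\,c-2w}+4D_{v,w}\equiv0.
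\]
The hypothesis is symmetric in $a,b,c$, so $D_{a,bc}\equiv D_{b,ca}\equiv D_{c,ab}$. The sum of these three operators is $T(a,b,c)$, which is zero by Lemma~\ref{lem:T}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $f(x)=D_{x,x^2}$. Then
\begin{equation}\label{eq:f}
f(x+y)=f(x)+f(y)+T(x,x,y)+T(x,y,y).
\end{equation}

Suppose that all lines $\subalg$ with $a,b\in X$ are solid. Call a set $Y$ of primitive axes \emph{compatible} if $D_{a,b}$ is a derivation for all $a,b\in Y$. By Proposition~\ref{prop:solid}, $X$ is compatible.

We claim that some compatible set $Y$ spans $A$. If $X$ spans $A$, take $Y=X$. Otherwise $\kar\F\ne3$, and we use Zorn's lemma to choose a maximal compatible set $Y\supseteq X$. For $b,c\in Y$, the primitive axis $\tau_bc$ lies in $c-4bc+\F b$. By Lemma~\ref{lem:triangle}, $D_{a,\tau_bc}$ is a derivation for every $a\in Y$. Maximality gives $\tau_bc\in Y$, so $bc$ lies in the span of $Y$. This span is therefore a subalgebra containing $X$, which proves the claim.

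Lemma~\ref{lem:T} gives $T(a,b,c)=0$ for all $a,b,c\in Y$, so $T=0$. By \eqref{eq:f}, the map $f$ is additive. It vanishes on scalar multiples of idempotents, so $f=0$ and $A$ is Jordan.

Conversely, let $f=0$. Comparing \eqref{eq:f} for $y$ and $-y$ gives $T(x,x,y)=0$, and hence $T=0$. As $T$ is trilinear, it also vanishes on $A\otimes\E$. By Lemma~\ref{lem:criterion}, every nonzero idempotent of $A\otimes\E$ is an axis, so every line is solid.
\end{proof}

\begin{remark}
The assumption $\kar\F\ne3$ was used only to cancel the factor $3$ in Lemma~\ref{lem:triangle}. We do not know whether the spanning hypothesis in characteristic $3$, which is also made in \cite{Des}, is necessary.
\end{remark}

\section{Proof of Theorem~\ref{thm:der}}\label{sec:der}

For $p,q\in A$, let $\Phi(p,q)$ be the map $A\times A\to A\times A$ given by
\[
(x,y)\mapsto\bigl(T(p,q,y)x,\ T(p,x,y)q+T(q,x,y)p\bigr).
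\]
Then $\Phi$ is symmetric and bilinear in $p,q$. By Lemma~\ref{lem:criterion}, a nonzero idempotent $c$ is an axis if and only if $\Phi(c,c)=0$. By \eqref{eq:leibniz}, if $D$ is a derivation and $\Phi(p,q)=0$, then $\Phi(Dp,q)+\Phi(p,Dq)=0$.

\begin{proof}[Proof of Theorem~\ref{thm:der}]
One direction is Proposition~\ref{prop:solid}. For the other, suppose that $D=D_{a,b}$ is a derivation. We may assume that $\F$ is algebraically closed. In the notation of Section~\ref{sec:lines},
\[
Da=-\tfrac14v,\qquad Dv=av^2-\half v^2=\half\alpha(\beta a-z).
\]
Applying $D$ twice to $\Phi(a,a)=0$ gives first $\Phi(a,v)=0$ and then $\Phi(v,v)=-2\alpha\Phi(a,z)$. So every $c=\xi a+\eta v+\zeta z$ satisfies
\[
\Phi(c,c)=2(\xi\zeta-\alpha\eta^2)\Phi(a,z)+2\eta\zeta\,\Phi(v,z)+\zeta^2\Phi(z,z).
\]
Taking for $c$ the two axes $\alpha a\pm v+z$, we get $\Phi(v,z)=\Phi(z,z)=0$.

Now let $c$ be a primitive idempotent of $B$. If $z=0$, then $\Phi(c,c)=0$. If $z\ne0$, it suffices to show that $\xi\zeta=\alpha\eta^2$. When $\eta v\ne0$, the $v$- and $z$-components of $c^2=c$ are $\xi+\beta\zeta=1$ and $\alpha\eta^2+\beta\zeta^2=\zeta$, and these give $\alpha\eta^2=\xi\zeta$. When $\eta v=0$, we may take $\eta=0$, and then $\xi^2=\xi$. Either $\xi=0$, or $ca=a$ and hence $c=a$ by primitivity. In both cases $\xi\zeta=0$.
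\end{proof}

\section{Proof of Theorem~\ref{thm:quarter}}\label{sec:quarter}

The statement of Theorem~\ref{thm:quarter} refers to the \emph{Frobenius form}. By \cite[Theorem~4.1]{HSS}, $A$ has a unique symmetric bilinear form with $(xy,u)=(x,yu)$ for all $x,y,u\in A$ and $(a,a)=1$ for all $a\in X$. Distinct eigenspaces of $L_a$ are orthogonal, so $x_1=(a,x)a$ for $a\in X$. In particular, $\alpha=(a,b)$ is symmetric in $a$ and $b$.

We need a companion to Lemma~\ref{lem:parity} in which the involution acts on an argument of $\Delta_{a,v}$.

\begin{lemma}\label{lem:slot}
Let $a\in X$ and $v\in A_{1/2}(a)$, and write $\Delta=\Delta_{a,v}$. For all $x,y\in A$,
\[
\Delta(\tau_ax,y)=\tau_a\Delta(x,y)-2T(a,v,y)x.
\]
\end{lemma}

\begin{proof}
Since $\tau_a$ fixes $a$ and negates $v$, we have $\tau_a\Delta(x,y)=-\Delta(\tau_ax,\tau_ay)$. For odd $y$ the claim follows, because then $T(a,v,y)=0$. For even $y$ it reads
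\[
T(a,v,y)x=-\Delta(\tau_ax,y).
\]
If $x=a$ or $y=a$, both sides vanish by \eqref{eq:defect} and Lemma~\ref{lem:criterion}. So let $y\in A_0(a)$. By \eqref{eq:eigen}, $T(a,v,y)=D_{a,vy}+\half D_{y,v}$.

If $x\in A_0(a)$, then $T(a,v,y)x=\half\bigl((vy)x+(vx)y-v(xy)\bigr)$. This is $-\Delta(x,y)$, because $D_{a,v}$ acts on $A_0(a)$ as $\half L_v$.

If $x$ is odd, then $a((vy)x)=(a,(vy)x)a=\half(vx,y)a$, so
\[
T(a,v,y)x=\half\bigl((vx,y)a+(vx)y-(vy)x-(xy)v\bigr).
\]
This is symmetric in $v$ and $x$, so it equals $T(a,x,y)v$. The element $T(v,x,y)a$ is even by the grading and odd by Lemma~\ref{lem:axis}(ii), so it is zero. Thus \eqref{eq:defect} gives $T(a,v,y)x=\Delta(x,y)=-\Delta(\tau_ax,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quarter}]
Let $a\neq b$, and suppose that $\alpha\neq\tfrac14$ or $\dim B\ne3$. By Theorem~\ref{thm:der}, it suffices to show that $\Delta=\Delta_{a,b}$ is zero. This is clear if $v=0$, so assume that $v\neq0$.

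We first show that $\Phi(b-a,ab)=0$. Note that $\Phi(p-q,p+q)=0$ for any two axes $p,q$. If $\dim B\ne3$, then $z=0$, so $\beta=0$ by Lemma~\ref{lem:table} and $ab=\half(a+b)$; take $p=b$ and $q=a$. If $\alpha\ne\tfrac14$, take $p=\tau_ba$ and $q=\tau_ab$. By \eqref{eq:tau},
\[
p-q=(4\alpha-1)(b-a),\qquad p+q=(4\alpha+1)(a+b)-8ab,
\]
so $8(4\alpha-1)\Phi(b-a,ab)=0$, as required.

We have $v=2ab-2\alpha a$. Let $w=2ab-2\alpha b$ be the component of $a$ in $A_{1/2}(b)$. Then
\[
\Phi(a,v)=2\Phi(a,ab)=2\Phi(b,ab)=\Phi(b,w),\qquad\text{whereas}\qquad \Delta_{a,v}=\Delta=-\Delta_{b,w}.
\]
By Lemma~\ref{lem:parity}, the second components of $\Phi(a,v)=\Phi(b,w)$ give
\[
\tau_a\Delta(x,y)=-\tau_b\Delta(x,y).
\]
By Lemma~\ref{lem:slot}, the first components then give $\Delta(\tau_ax,y)=-\Delta(\tau_bx,y)$. The same holds in the second argument, as $\Delta$ is symmetric. Replacing $\tau_a$ by $\tau_b$ in all three positions therefore changes the sign three times:
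\[
\tau_a\Delta(\tau_ax,\tau_ay)=-\tau_b\Delta(\tau_bx,\tau_by).
\]
Since $\tau_av=-v$ and $\tau_bw=-w$, the left side is $-\Delta(x,y)$ and the right side is $\Delta(x,y)$. Hence $\Delta=0$.
\end{proof}

\end{document}
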